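# Rigorous Bounds on the Coupling Constant of Two-Dimensional Lattice Bose Gases at Any Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the ground-state equation of state of the two-dimensional Bose-Hubbard gas from both sides, with explicit constants, at every interaction strength and density. The density-averaged coupling constant agrees with Bogoliubov theory up to an explicit error of two-loop size. Its inverse also obeys the Schick-Popov logarithmic law up to an error that stays bounded all the way to hard cores. At a bare coupling of 2.8 and with two to four atoms per site, the bounds fix the coupling constant to within 3–6% and prove that it lies well below the mean-field value. The lower bounds follow from the location of the zeros of the ground state, viewed as a polynomial, and assume neither diluteness nor condensation.

---

In two dimensions (2D), the effective repulsion between bosons depends on their density. This dependence shows up in the coupling constant $G=m^*\partial\mu/\partial n$, where $m^*$ is the effective mass, $\mu$ the chemical potential, $n$ the density, and $\hbar=1$. Ha *et al.* [1] measured $G$ in cesium gases, using an optical lattice to reach interaction strengths near three. They found values well below the mean-field prediction, and compared them with formulas extrapolated from weak coupling.

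The weak-coupling theory is well developed. With $g=4\pi/|\ln na_{\rm 2D}^2|$, where $a_{\rm 2D}$ is the scattering length, the results of Schick and Popov [2] give

$$G=\frac{g}{1-(g/4\pi)\ln g+O(g)}. \tag{1}$$

Mora and Castin carried the expansion to two loops [3]. For the continuum energy, Lieb and Yngvason proved the leading term [4], and Fournais *et al.* proved the full one-loop correction [5]. On lattices, the leading term has been proved for dilute three-dimensional gases [6] and for large coordination number [7]. These theorems concern limits, and they give no numerical bounds at couplings of order one.

At such couplings one relies on Monte Carlo simulation [8] or on approximations whose error is not controlled. These include the functional renormalization group [9] and Lieb's simplified equations [10].

Here we prove two pairs of inequalities for the lattice gas that hold at all couplings and densities. To our knowledge they are the first to give the Bogoliubov correction and Popov's logarithm with explicit errors at arbitrary coupling. They concern the ground state of a single band. We do not treat the thermal critical regimes that were also measured in Ref. [1].

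We consider $N=nV$ bosons on a periodic square lattice with $V$ sites and unit spacing,

$$H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\frac U2\sum_x a_x^{\dagger2}a_x^2 .$$

Here $U>0$, and $h$ has dispersion $\epsilon_k=2t(2-\cos k_1-\cos k_2)$ with $t>0$. The effective mass is $m^*=1/2t$, and the mean-field coupling is $g_0=U/2t$. Let $E$ be the ground-state energy per particle in the thermodynamic limit. We study

$$\bar G=\frac{E}{tn}=\frac{2}{n^2}\int_0^n(n-n')\,G(n')\,dn'. \tag{2}$$

Some averaging over density is unavoidable in a statement valid for all $U$, because $G$ is infinite in a Mott insulator.

Let $\int_k$ denote the average over the Brillouin zone, and define

$$c_k=1+\frac{\epsilon_k-\sqrt{\epsilon_k^2+2Un\epsilon_k}}{Un},\quad I=\int_kc_k,\quad J=\int_k\frac{c_k}{1-c_k},\quad \Pi(M)=\int_k\frac{t}{\epsilon_k+M}.$$

Our results are that, **for all $U,t,n>0$,**

$$-\frac49\,\frac{J^2}{n^2}\;\le\;\frac{\bar G}{g_0}-\Big(1-\frac In\Big)\;\le\;\frac{J^2}{n^2}, \tag{3}$$

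$$0\;\le\;\frac1{\bar G}-\frac1{g_0}-\Pi(12E)\;\le\;\min\Big\{3,\ \frac{\pi}{16}\ln\Big[29\Big(1+\frac{8}{\pi\bar G}\Big)\Big]\Big\}. \tag{4}$$

In Eq. (3), $1-I/n$ is the Bogoliubov prediction. Since $J/n\le0.65\sqrt{g_0/n}$, the error is small at any fixed $g_0$ once the filling is large. For $Un\ll t$ one has $J/n\simeq(g_0/4\pi)[\ln(64t/Un)+1]$, so the error has the size of the two-loop term.

In Eq. (4), the sum $1/g_0+\Pi$ is the inverse two-body scattering amplitude at a negative energy set by the gas itself. For $E\le t$ the inequality gives

$$\frac{4\pi}{\bar G}=\frac{4\pi}{g_0}+\ln\frac1n+\ln\frac1{\bar G}+O(1).$$

The first two terms equal $-\ln na_{\rm 2D}^2$ up to a constant, and the third is Popov's logarithm. The remainder is bounded independently of $U$ and $n$, so the law survives the hard-core limit.

In the proofs we set $t=1$. We work at finite $V$ and omit terms that vanish as $V\to\infty$. Representing $a_x^\dagger$ by $z_x$ and $a_x$ by $\partial_x$ turns the ground state into a homogeneous polynomial $\Psi(z)$ of degree $N$. By the Perron-Frobenius theorem it has positive coefficients and all the lattice symmetries. With $F=\ln\Psi$, and with subscripts on $F$ denoting derivatives, the Schrödinger equation reads

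$$NE=\sum_{x,y}z_xh_{xy}F_y+\frac U2\sum_xz_x^2\,(F_x^2+F_{xx}). \tag{5}$$

A real polynomial $P$ is called *stable* if it has no zero with all ${\rm Im}\,z_x>0$. In that region ${\rm Im}(\partial_\ell P/P)\le0$ for every direction $\ell\ge0$, as one sees by factorizing $P(z+\xi\ell)$ in $\xi$. Nonzero partial derivatives and nonzero limits of stable polynomials are stable. It is a known principle that suitable evolutions preserve such Lee-Yang properties [11,12], and we check it for $H$.

Hopping replaces $z$ by $e^{-\tau h}z$. This matrix is stochastic, so stability is preserved. For $\kappa>0$, the polynomial $(1+\kappa z_x\partial_x)P=z_xP\,(1/z_x+\kappa\,\partial_xP/P)$ is stable, because the last factor has negative imaginary part. With $N_x=z_x\partial_x$, the operator

$$e^{-\kappa N_x^2/2}=\lim_{j\to\infty}\Big[e^{-\sqrt{\kappa/j}\,N_x}\big(1+\sqrt{\kappa/j}\,N_x\big)\Big]^j$$

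therefore preserves stability too. By the Trotter formula, $e^{-\tau H}(\sum_xz_x)^N$ is stable. Letting $\tau\to\infty$ shows that $\Psi$ is stable.

Stability gives a matrix representation. Let $P$ be stable, with a positive coefficient for every monomial of top degree. Let $s$ exceed all zeros of $s\mapsto P(s\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. Then $\partial_xP$ satisfies the same hypotheses. Moreover, for any real directions $\ell$ and $v$, the Helton-Vinnikov theorem [13] supplies real symmetric matrices $A$ and $B$ with

$$P(s\mathbf 1+\xi\ell+\zeta v)=P(s\mathbf 1)\det(1+\xi A+\zeta B). \tag{6}$$

The matrix belonging to a nonnegative direction is positive semidefinite. Note [14] gives the details. For $F=\ln P$ we thus have $F_\ell={\rm tr}A$, $F_{\ell v}=-{\rm tr}AB$, and $F_{\ell vv}=2\,{\rm tr}AB^2$. Hence, for $\ell,\ell'\ge0$ and real $v$,

$$\begin{gathered}F_{\ell\ell'}\le0,\qquad F_{vv}\le0,\qquad F_{\ell vv}\ge0,\\ F_\ell F_{\ell vv}\ge2F_{\ell v}^2,\qquad F_{\ell\ell'\ell'}\le-2F_{\ell'}F_{\ell\ell'}.\end{gathered} \tag{7}$$

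We first prove Eq. (3). Take $P=\Psi$ and $s=1$. Homogeneity and translation invariance give $F_x=n$ and $F_{xy}=-n\,u(x-y)$, with $\sum_xu(x)=1$. By Eq. (7), $u(x)\ge0$ and its Fourier transform obeys $0\le u_k\le1$. Equation (5) at $z=\mathbf 1$ gives

$$n=\frac{2E}{U}+u(0),\qquad\text{that is,}\qquad\frac{\bar G}{g_0}=1-\frac{u(0)}n. \tag{8}$$

Now put $z=\mathbf 1+\zeta v$ with $v_x=\cos(k\cdot x)$, and collect the terms of order $\zeta^2$ in Eq. (5). Hopping contributes $-n\epsilon_ku_k\|v\|^2$. Next, $z_xF_x=n+\zeta n(1-u_k)v_x+O(\zeta^2)$, and the second-order terms sum to zero because $\sum_xz_xF_x=N$. So $\sum_xz_x^2F_x^2$ contributes $n^2(1-u_k)^2\|v\|^2$.

For the last term, apply Eq. (6) with $\ell=\delta_x$. Then $-z_x^2F_{xx}={\rm tr}(AT)^2$, where $T=(1+\zeta v_x)(1+\zeta B)^{-1}$. With $C=v_x-B$ and $D=C-v_x/3$, the coefficient of $\zeta^2$ in this trace is

$$\begin{aligned}&{\rm tr}\,ACAC+2\,{\rm tr}A^2C^2-2v_x\,{\rm tr}A^2C\\&\qquad={\rm tr}\,ADAD+2\,{\rm tr}A^2D^2-\tfrac13v_x^2\,{\rm tr}A^2\;\ge\;-\tfrac13v_x^2\,n\,u(0).\end{aligned}$$

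We used $A\succeq0$ and ${\rm tr}A^2=n\,u(0)$. The left side of Eq. (5) does not depend on $\zeta$, so

$$2\epsilon_ku_k\le Un(1-u_k)^2+\tfrac13U\,u(0). \tag{9}$$

Without its last term, and taken as an equality, this has the form of Lieb's approximate equation [10]. Equation (9) holds for the exact ground state.

The roots of $2\epsilon_kc=Un(1-c)^2$ are $c_k$ and $1/c_k$, so Eq. (9) says $(u_k-c_k)(1/c_k-u_k)\le u(0)/3n$. Since $u_k\le1$, we get $u_k\le c_k+\frac{u(0)}{3n}\frac{c_k}{1-c_k}$ for $k\ne0$. Integration gives

$$u(0)\le I+\frac{J}{3n}\,u(0). \tag{10}$$

Using $u(0)\le n$ and $I\le J$, we find $u(0)\le4J/3$. Inserting this on the right of Eq. (10) proves the lower bound in Eq. (3).

The upper bound uses the standard pair state [15], with $\langle a_k^\dagger a_k\rangle=c_k^2/(1-c_k^2)$ and $\langle a_ka_{-k}\rangle=-c_k/(1-c_k^2)$ for $k\neq0$. Its depletion is $n'=\int_kc_k^2/(1-c_k^2)$, and its condensate density is $n-n'$. Wick's theorem gives the energy density $\frac U2(n^2-nI+J^2-2n'^2)$, which proves the bound when $n'<n$ [16]. Otherwise $J\ge n$, and the bound follows from $\bar G\le g_0$.

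Table I shows what these arguments give at strong coupling. The lower bounds use Eq. (10) in the form $u(0)\le I/(1-J/3n)$, and the upper bounds use a product state [17]. At the tunneling energy of Ref. [1] and a temperature of 13 nK, these fillings correspond to phase space densities of about 5 to 10.

**TABLE I.** Bounds on $\bar G$ at $g_0=2.8$. The elementary bound $g_0(1-1/n)$ is included for comparison.

| Filling $n$ | Elementary lower bound | Lower bound from Eq. (10) | Upper bound |
|---|---|---|---|
| 2 | 1.40 | 1.98 | 2.22 |
| 3 | 1.86 | 2.20 | 2.36 |
| 4 | 2.10 | 2.32 | 2.46 |

The reduction below mean field is between 20% and 30% at $n=2$, and between 12% and 18% at $n=4$. By Eq. (3) it disappears as $n\to\infty$. No density-independent formula can therefore describe the ground state. In particular, the finite-temperature expression $2\pi g/(2\pi+g)$ used in Ref. [1] gives 1.94 at $g=2.8$, outside all three intervals. A direct comparison with the data would also have to account for temperature, higher bands, and the definition of $g$ used there.

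We next prove the left inequality of Eq. (4), using a Jastrow state. Define $\lambda>0$ by $1/\lambda=2/U+\Pi(M)$ with $M=12\lambda n$, and let $q$ solve $(h+M)q=\lambda\delta_0$. Then $q$ is nonnegative and positive definite, with $q(0)=1-2\lambda/U$ and $\sum_xq(x)=1/12n$.

We take occupation-number amplitudes equal to the square root of the probability

$$\mathbb P\propto\frac{\bar r^{\,\sum_x N_x}}{\prod_xN_x!}\prod_{i<j}[1-q(x_i-x_j)]^2,$$

where the $x_i$ are the particle positions and $\bar r$ fixes the mean density to $n$. On this state $a_x$ acts as multiplication by $\phi_x=\sqrt{r_x}$, where

$$r_x=\bar r\prod_y[1-\omega(x-y)]^{N_y}\le\bar r,\qquad\omega=2q-q^2 .$$

The kinetic energy per site is $K=V^{-1}\sum_{\rm bonds}\langle(\phi_x-\phi_y)^2\rangle$. The interaction energy per site is $\lambda[1-q(0)]\langle r_0^2\rangle$. Also $n=\langle r_0\rangle\ge\bar r(1-n\sum\omega)\ge5\bar r/6$. With $Q=\sum q^2\le\sum q$, it follows that $\theta\equiv\bar rQ\le1/10$.

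To bound the fluctuations we use the Bochner method for birth-and-death processes [18]. Let $\nabla_xf$ be the change in $f$ when a particle is added at $x$. The generator $L$ with birth rates $r_x$ and death rate one per particle is reversible for $\mathbb P$. Its Dirichlet form is $\mathcal D(f)=\sum_x\langle r_x(\nabla_xf)^2\rangle$. Direct differencing gives

$$\nabla_xLf=L^{(x)}\nabla_xf-\nabla_xf-\sum_y\omega(x-y)\,r_y\nabla_yf .$$

Here $L^{(x)}$ has birth rates $r_y[1-\omega(x-y)]$. It is reversible for $r_x\mathbb P$, and hence nonpositive in that measure. Multiplying by $-r_x\nabla_xf$, averaging, and summing over $x$, we obtain

$$\langle(Lf)^2\rangle\ge\mathcal D(f)+\sum_{x,y}\omega(x-y)\langle r_x\nabla_xf\;r_y\nabla_yf\rangle\ge(1-\theta)\mathcal D(f).$$

The last step uses $\omega_k\ge-Q$. The spectral gap of $L$ is therefore at least $1-\theta$, that is,

$$(1-\theta)\,{\rm Var}f\le\mathcal D(f). \tag{11}$$

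For $f=r_0$ we have $\mathcal D(f)\le4\theta\langle r_0^2\rangle$, and so $\langle r_0^2\rangle\le n^2(1-\theta)/(1-5\theta)$.

The function $f=\phi_x-\phi_y$ has mean zero. Writing $q_x=q(x-x')$, we have

$$(\nabla_{x'}f)^2=q_xq_y(\phi_x-\phi_y)^2+(q_x-q_y)(q_xr_x-q_yr_y).$$

We insert this in Eq. (11), sum over bonds, and use $hq=\lambda\delta_0-Mq$. The result is

$$(1-2\theta)K\le\lambda q(0)\langle r_0^2\rangle-M\sum_xq(x)^2\langle r_0r_x\rangle .$$

Both $q^2$ and the covariance of $r$ are positive definite, so the last sum is at least $Qn^2$. Furthermore $MQ=12\lambda n\theta/\bar r\ge10\lambda\theta$. Adding the interaction energy gives

$$(1-2\theta)\,nE\le\lambda n^2\Big[\frac{1-\theta}{1-5\theta}-10\theta\Big]\le(1-2\theta)\lambda n^2 ,$$

where the last step holds for $0\le\theta\le1/10$. Thus $E\le\lambda n$. The function $2E/U+E\,\Pi(12E)$ increases with $E$ and equals $n$ at $E=\lambda n$. It is therefore at most $n$, which is the left inequality of Eq. (4).

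For the right inequality we return to $\Psi$ and factor the interaction so that $U$ drops out. Let $R_x=\partial_x\ln(\partial_x\Psi)$. The interaction term of Eq. (5) is then $\frac U2\sum_x(z_xF_x)(z_xR_x)$, and $R_x=R\equiv2E/U$ at $z=\mathbf 1$. At that point define

$$w(y-x)=-\frac{\partial_yR_x}{R},\qquad\sigma(y-y')=\frac1{2R}\sum_x\partial_y\partial_{y'}R_x .$$

The terms of order $\zeta^2$ in Eq. (5) now give the identity

$$\epsilon_ku_k/E=1-u_k+\sigma_k-(2-u_k)w_k. \tag{12}$$

Homogeneity gives $\sum_xw(x)=1$. Equation (7), applied to $\partial_x\Psi$, gives $w(x)\ge0$ and $\sigma_k\ge0$. Its last inequality gives $\sigma(0)\le n$, because $\partial_y\ln(\partial_x\Psi)=n-u(x-y)\le n$.

We also need $\sigma_k\le1$. At $z_y=1/(\zeta-v_y)$, $R_x$ is a real rational function of $\zeta$ that maps the upper half-plane into itself. The coefficient of $1/\zeta$ in its expansion at infinity is therefore nonpositive. That coefficient is $\frac12\partial_v^2R_x+\sum_yv_y^2\partial_yR_x$, and summing over $x$ gives $\sigma_k\le1$.

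Dividing Eq. (12) by $1-u_k/2$ and using $\sigma_k\le1$, we find

$$\frac{\epsilon_k}{E}\,\frac{2u_k}{2-u_k}\le1+\sigma_k-2w_k .$$

Let $\eta_k^2=\epsilon_k/(\epsilon_k+2E)$. We use the inequality $u\le2\eta^2u/(2-u)+2(1-\eta)^2$, whose two sides differ by $(2-u-2\eta)^2/(2-u)$. Also $\int_kw_k/(\epsilon_k+2E)\ge0$, since both factors are nonnegative in real space. Hence

$$\frac1{\bar G}-\frac1{g_0}=\frac{u(0)}E\le\Pi(2E)+\frac2E\int_k(1-\eta_k)^2+\int_{k\in\mathcal F}\frac1{\epsilon_k+2E}. \tag{13}$$

Here $\mathcal F$ is the fraction $\min(n,1)$ of the zone with the lowest energies. Its indicator function maximizes the $\sigma$ term under the constraints $0\le\sigma_k\le1$ and $\int_k\sigma_k\le n$.

Since $\epsilon_k\ge4k^2/\pi^2$, the fraction of the zone below energy $\epsilon$ is at most $\alpha\epsilon$, with $\alpha=\pi/16$. This gives $\Pi(2E)-\Pi(12E)\le\alpha\ln6$. It bounds the other two terms of Eq. (13) by $\alpha(8\ln2-4)$ and $\alpha\ln[1+1/(2\alpha\bar G)]$. Their sum proves the logarithmic bound in Eq. (4), which is less than 3 when $\bar G>1/10$.

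It remains to prove the bound 3 when $\bar G\le1/10$. To do so we strip the short-range pair correlations from $\Psi$. The operation comes from the work of Lieb and Sokal, and our estimate follows the idea of the barrier method [19]. Define $\tau$ by $4\tau n=1/\bar G-2$, and set

$$p_\tau=e^{-\tau h},\qquad\Gamma=\int_0^\tau p_{\tau'}\,d\tau',\qquad P=\exp\Big(-\frac12\sum_{x,y}\Gamma_{xy}\partial_x\partial_y\Big)\Psi .$$

Because $p_{\tau'}=p_{\tau'/2}^2$, the exponent is a positive combination of terms $-\partial_\ell^2$ with $\ell\ge0$. Each factor $1-\kappa^2\partial_\ell^2=(1-\kappa\partial_\ell)(1+\kappa\partial_\ell)$ preserves stability [20]. So $P$ is stable, and its part of top degree is $\Psi$. It satisfies the same equations as $\Psi$, with $z$ replaced by $z-\Gamma\partial$.

From now on let $F=\ln P$, evaluated at $s\mathbf 1$ with $s$ above all zeros. Put $b=F_0$ and $\chi(y)=-F_{0y}$. Then $0\le\chi(y)\le b^2$, and $S\equiv\sum_y\chi(y)=-db/ds$. The particle-number equation becomes

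$$n=sb-\tau b^2+\beta,\qquad\beta=\sum_y\Gamma_{0y}\,\chi(y)\le\tau b^2. \tag{14}$$

The quantity $\beta$ is a positive combination of terms $-F_{\ell\ell}$, so $d\beta/ds\le0$ by Eq. (7). Differentiating Eq. (14) gives $(s-2\tau b)S\le b$, and hence $(n-2\tau b^2)S\le b^2$.

As $s$ rises from the largest zero, $b$ falls from infinity to zero. We may therefore choose $s$ so that

$$b^2=\frac n{4\tau},\qquad S\le\frac1{2\tau}.$$

Since $h\Gamma=1-p_\tau$, the Schrödinger equation at this point reads

$$nE=b^2-\sum_yp_\tau(y)\chi(y)+\frac{\partial_0^2P}{P}\Big(\frac U2X-1\Big), \tag{15}$$

$$X=\frac{(s-\partial_v)^2\,\partial_0^2P}{\partial_0^2P}-\Gamma_{00},\qquad v_y=\Gamma_{0y}.$$

Our choice of $\tau$ makes $nE=b^2(1-2\bar G)$. From $p_\tau(y)\le\alpha/\tau$ we get

$$\sum_yp_\tau(y)\chi(y)\le\frac{8\alpha\bar G}{1-2\bar G}\,b^2<2\bar G\,b^2 .$$

As $\partial_0^2P>0$, Eq. (15) forces $X<2/U=1/g_0$.

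To bound $X$ from below, let $\psi_j(\zeta)=e^{-s\zeta}(\partial_0^jP)(s\mathbf 1+\zeta v)$, so that $X+\Gamma_{00}=\psi_2''/\psi_2$ at $\zeta=0$. By Eq. (7), applied to $P$ and to $\partial_0P$, the ratios $\psi_1/\psi_0$ and $\psi_2/\psi_1$ are positive, nonincreasing, and log-convex at $\zeta=0$. Equation (14) gives $\psi_1'/\psi_1=-n/b<0$. Therefore

$$\frac{\psi_2''}{\psi_2}\ge\frac{\psi_1''}{\psi_1}\ge\frac{n^2}{b^2}+F_{vv}\ge\frac1{\bar G}-2-\|v\|^2S .$$

The same heat-kernel bound gives $\|v\|^2\le2\alpha\tau\ln2$. It also gives

$$\Gamma_{00}-\Pi(12E)\le\int_0^\tau(1-e^{-12E\tau'})\,p_{\tau'}(0)\,d\tau'\le12E\tau\alpha\le3\alpha .$$

Combining these estimates with $X<1/g_0$, we obtain

$$\frac1{\bar G}-\frac1{g_0}-\Pi(12E)\le2+\alpha(3+\ln2)<3 .$$

This completes the proof of Eq. (4).

In summary, the reduction of the coupling constant below mean field, and its logarithmic dependence on density, hold for the ground state of the 2D lattice gas with explicit errors at any interaction strength. The bounds are accurate to a few percent for strongly coupled gases with several atoms per site. The constants in Eq. (4) are not optimized, and that inequality does not fix the $O(g)$ term of Eq. (1). Extending the method to positive temperature, where the measurements are made, remains open.

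---

[1] L.-C. Ha, C.-L. Hung, X. Zhang, U. Eismann, S.-K. Tung, and C. Chin, Phys. Rev. Lett. **110**, 145302 (2013); arXiv:1211.3456.

[2] M. Schick, Phys. Rev. A **3**, 1067 (1971); V. N. Popov, Theor. Math. Phys. **11**, 565 (1972).

[3] C. Mora and Y. Castin, Phys. Rev. Lett. **102**, 180404 (2009).

[4] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[5] S. Fournais, T. Girardot, L. Junge, L. Morin, and M. Olivieri, arXiv:2206.11100.

[6] N. Mokrzański, M. Napiórkowski, and J. Wojtkiewicz, arXiv:2602.16566.

[7] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562.

[8] S. Pilati, J. Boronat, J. Casulleras, and S. Giorgini, Phys. Rev. A **71**, 023605 (2005).

[9] A. Rançon and N. Dupuis, Phys. Rev. A **85**, 063607 (2012); Y. Rabahi, I. Balog, and A. Rançon, arXiv:2611.30407.

[10] E. H. Lieb, Phys. Rev. **130**, 2518 (1963); I. Jauslin, arXiv:2308.00290. The idea of expanding the Schrödinger equation in correlations of the wave function itself, rather than of its square, is Lieb's.

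[11] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[12] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971); B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605; D. Wei, arXiv:2609.26802.

[13] J. W. Helton and V. Vinnikov, Commun. Pure Appl. Math. **60**, 654 (2007); A. S. Lewis, P. A. Parrilo, and M. V. Ramana, Proc. Amer. Math. Soc. **133**, 2495 (2005). We use the following statement. Let $p(z_0,\xi,\zeta)$ be a real homogeneous polynomial with $p(1,0,0)=1$, having only real zeros in $z_0$ for all real $\xi,\zeta$. Then $p=\det(z_0+\xi A+\zeta B)$ for some real symmetric $A$ and $B$.

[14] Along $z=s\mathbf 1$, the rational function $\partial_xP/P$ vanishes at infinity and has nonpositive imaginary part for ${\rm Im}\,s>0$. It is thus a sum of simple real poles with positive residues, and it is positive above the largest zero of $P(s\mathbf 1)$. So $\partial_xP$ inherits the hypotheses, and by induction $P(s\mathbf 1+z)$ has positive coefficients. The homogenization of a stable polynomial with nonnegative coefficients is stable [11]. By Hurwitz's theorem it has only real zeros in the homogenizing variable when the other variables are real, so Ref. [13] applies. For $\ell\ge0$ the determinant $\det(1+\xi A)$ has no positive zero, which gives $A\succeq0$.

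[15] M. Girardeau and R. Arnowitt, Phys. Rev. **113**, 755 (1959).

[16] A trial state with mean density $n$ bounds $nE$ in the thermodynamic limit, by the equivalence of ensembles. For the lattice argument see Sec. 3 of Ref. [6].

[17] We use the standard square-lattice constants $\int_k\epsilon_k^{1/2}\simeq1.9162$ and $\int_k\epsilon_k^{-1/2}\simeq0.6429$. The Minkowski and Cauchy-Schwarz inequalities then give $I\le1-(\sqrt{16+7.34\,Un}-4)/Un$ and $2J+1\le\sqrt{1.24+0.83\,Un}$. The product state has amplitudes $(1,3,4,3,1)/6$ on the occupations $n-2,\dots,n+2$. Its energy density is $4(n-\langle a\rangle^2)+\frac U2(n^2-n+\frac{13}{18})$, where $12\langle a\rangle=\sqrt{n-1}+4\sqrt n+4\sqrt{n+1}+\sqrt{n+2}$.

[18] Yu. Kondratiev and E. Lytvynov, arXiv:math/0306252; A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, arXiv:math/0505533. The use of positive definiteness is due to Yu. Kondratiev, T. Kuna, and N. Ohlerich, Electron. J. Probab. **18** (2013). The computation is done on finitely supported functions, which form a core for $L$ because the birth rates are bounded.

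[19] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. Math. **182**, 327 (2015).

[20] The polynomial $(\gamma+\partial_\ell)P=P\,(\gamma+\partial_\ell P/P)$ is stable when ${\rm Im}\,\gamma<0$. Now let $\gamma\to\pm1/\kappa$.
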